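\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}[1]{\Vert #1 \Vert}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\qed}{\hfill$\blacksquare$\par\vskip1pc}
\title{Lower bounds for the number of resonances\\
of an arbitrary compact obstacle of positive capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper concerns the resonances of the Dirichlet Laplacian outside an arbitrary
compact set $K \subset \R^n$, $n \geq 2$. The set may have no interior and no volume, as is the
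case for a screen, a crack or a Cantor dust. It is shown that there are infinitely many resonances
if and only if $K$ has positive capacity. In that case, the number of resonances of modulus at most
$r$ is, for large $r$, at least $cr^{n-1}$ on the imaginary axis if $n$ is odd, and at least $cr^n$ on each
non-physical sheet if $n$ is even. The second bound has the optimal order.
The constants are controlled by the dimension, the capacity and the diameter alone.
\end{abstract}

\section{Introduction}\label{Introduction}

Let $K$ be a compact subset of $\R^n$, $n \geq 2$, and put $\Omega = \R^n\setminus K$.
No regularity of $K$ is assumed. We write $H^1_0(\Omega)$ for the closure of
$C_0^\infty(\Omega)$ in $H^1(\R^n)$. For $\im\lambda > 0$ and $f \in L^2(\Omega)$, let
$u = R_K(\lambda)f$ be the solution of the Dirichlet problem
\begin{equation}
(-\triangle - \lambda^2)u = f \quad\text{in } \Omega, \qquad u \in H^1_0(\Omega).
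\label{Dirichlet}
\end{equation}
As an operator from functions of bounded support to locally square integrable functions,
$R_K(\lambda)$ continues meromorphically to $\Lambda$, where $\Lambda = \C$ for odd $n$, and
$\Lambda$ is the logarithmic cover of $\C\setminus\{0\}$ for even $n$. The poles are the
resonances of $K$. As usual, the multiplicity $\mult(\lambda_0)$ of a resonance $\lambda_0 \neq 0$ is the
dimension of the sum of the ranges of the singular Laurent coefficients of $R_K$ at $\lambda_0$
(cf.\ Chapter 4 of \cite{DZ}). Resonances are always counted with multiplicity.

The number of resonances of modulus at most $r$ is $O(r^n)$. In odd dimensions this is due to
Melrose \cite{Melrose}, and to Sj\"ostrand and Zworski \cite{SZ} for general compactly supported
perturbations. In even dimensions it was proved by Vodev \cite{Vodev1, Vodev2}, the resonances being counted on any
fixed sheet
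$$
\Lambda_m = \{\lambda \in \Lambda \,\vert\, m\pi < \arg\lambda < (m+1)\pi\} \qquad (m \in \Z).
$$

Lower bounds are known for solid obstacles with smooth boundary. For odd $n$, Lax and Phillips
\cite{LP} found $cr^{n-1}$ purely imaginary resonances; see also Beale \cite{Beale} for the Robin
condition and Vasy \cite{Vasy} for potentials. For even $n$, Christiansen \cite{Ch1} showed that the
counting function of $\Lambda_m$ has order of growth $n$ for every $m \neq 0$, and she obtained the
sharp lower bound $cr^n$ for $m = \pm1$ in \cite{Ch2}.

These proofs for obstacles depend on the thickness of the obstacle. In \cite{LP}, \cite{Beale} and \cite{Ch1},
the obstacle is compared with a ball contained in it, for which variables can be separated.
In \cite{Ch2}, the resonances are produced by the volume term of the wave trace at $t = 0$.
Neither argument applies to a set of measure zero. Thickening such a set does not help, since the
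inradius and the volume tend to zero with the thickness.

Nevertheless, a set of measure zero scatters waves as soon as its capacity is positive. Screens and cracks are classical
examples. Scattering by general compact sets, fractals in particular, has been developed by
Caetano, Chandler-Wilde, Claeys, Gibbs, Hewett and Moiola \cite{CCCGHM} and by Chandler-Wilde and
Sadeghi \cite{CS1, CS2}. The problem treated here is whether every compact set which scatters at all
obeys the lower bounds known for solid obstacles. To our knowledge, even the existence of infinitely many
resonances has been open in this generality. We answer the question affirmatively in all
dimensions $n \geq 2$.

The capacity of $K$ is defined by
$$
\capa(K) = \inf\{\V{\varphi}_{H^1(\R^n)}^2 \,\vert\, \varphi \in C_0^\infty(\R^n;\R),\
\varphi \geq 1 \text{ on } K\}.
$$
We fix $\kappa > 0$ and work under the following assumptions:
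\begin{enumerate}
\item[(I.1)] $K$ is a compact subset of $\{x \in \R^n \,\vert\, |x| \leq 1/2\}$.
\item[(I.2)] $\capa(K) \geq \kappa$.
\end{enumerate}
After a dilation, every compact set of positive capacity satisfies (I.1) and (I.2) for some $\kappa$.

\begin{Thm}\label{odd theorem}
Let $n \geq 3$ be odd. There exist constants $c > 0$ and $r_0 > 0$, depending only on $n$ and $\kappa$,
such that every $K$ satisfying (I.1) and (I.2) has at least $cr^{n-1}$ resonances on the segment
$\{-i\sigma \,\vert\, 0 < \sigma \leq r\}$ for all $r \geq r_0$.
\end{Thm}

\begin{Remark}
(1) Every compact set of Hausdorff dimension larger than $n-2$ has positive capacity (see \cite{AH}).
In $\R^3$ the theorem thus covers all screens, and all totally disconnected compact sets of dimension larger than one.
\par\noindent
(2) If $\capa(K) = 0$, then $H^1_0(\Omega) = H^1(\R^n)$, so that $R_K$ is the free resolvent and has no poles in
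$\Lambda$. Hence positivity of the capacity is necessary, for odd and even $n$ alike.
\end{Remark}

In even dimensions the lower bound has the same order as the upper bound.

\begin{Thm}\label{even theorem}
Let $n \geq 2$ be even. There exist constants $c > 0$ and $r_0 > 0$, depending only on $n$ and $\kappa$,
such that for every $K$ satisfying (I.1) and (I.2), every $m \in \Z\setminus\{0\}$ and every
$r \geq r_0(1+\log|m|)$,
\begin{equation}
\sum_{\lambda \in \Lambda_m,\ |\lambda| \leq r}\mult(\lambda)\,|\im\lambda| \geq cr^{n+1},
\label{weighted count}
\end{equation}
where the sum is over the resonances of $K$. In particular, $\Lambda_m$ contains at least $cr^n$
resonances of modulus at most $r$.
\end{Thm}

\begin{Remark}
(1) The order $r^n$ is optimal by \cite{Vodev1, Vodev2}. For example, any arc in the plane, and any planar
Cantor set of positive dimension, has as many resonances as a disc, up to a constant factor.
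\par\noindent
(2) Together, the two theorems give a dichotomy for all $n \geq 2$. A compact set of zero capacity has no resonances,
and every other compact set has infinitely many.
\end{Remark}

The proofs start from the single layer operator on $K$ introduced in \cite{CCCGHM}. In
Section \ref{Decomposition}, its continuation to a non-physical sheet is decomposed into its value on the
physical sheet and a multiple of the operator $T(\lambda)$ with kernel
$\int_{S^{n-1}}e^{i\lambda\omega\cdot(x-y)}d\omega$. As in \cite{LP} and \cite{Ch1}, the task is then to
find many exponentially large eigenvalues at imaginary $\lambda$.

The new point is to find them without an interior ball. For real $\lambda$ the operator $T(\lambda)$ is non-negative,
so there is no cancellation in the symmetric functions of its eigenvalues. We show that positive capacity
forces $c\lambda^{n-1}$ of these eigenvalues to exceed $e^{-C\lambda}$ at suitable real frequencies
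(Proposition \ref{real frequencies}). The corresponding symmetric function is entire, is bounded on $\R$,
and has a zero of very high order at the origin. In Section \ref{Estimates} we deduce from this that it is
exponentially large somewhere on the imaginary axis (Proposition \ref{imaginary frequencies}).

Section \ref{Proofs} derives the theorems. For odd $n$, we cut $K$ into small pieces and split the operator into
diagonal and off-diagonal parts. Such a splitting is used by Kawashita \cite{Kawashita} for exponentially decaying kernels
on several convex cavities, where the diagonal parts dominate. Our kernels grow, so the off-diagonal parts dominate
and create eigenvalues of both signs. The resonances are then counted by eigenvalue crossings, as in \cite{LP}.
For even $n$, we use a determinant which is a version of the one introduced by Christiansen and Hislop \cite{CH}, and we
compare its sizes on the real and imaginary axes, as in \cite{Ch1}.

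The proof of Proposition \ref{real frequencies} occupies Section \ref{Capacity}. The function theory needed for even $n$ is
given in Section \ref{Zeros}. It is arranged so as to need no upper bound on the real axis, since for general compact
sets the cut-off resolvent can grow arbitrarily fast there \cite{CS1}. Multiplicities are treated in the Appendix.

We finally indicate why the exponent depends on the parity of $n$. On the imaginary axis, the determinant just mentioned is a
product of factors $1+i\tau$ with $\tau \in \R$, none of which is small. For odd $n$ the corresponding factors
are $1+\tau$, and we cannot exclude that some $\tau$ stay extremely close to $-1$. We therefore do not obtain the bound $cr^n$ in odd
dimensions. To our knowledge, that bound is open for general smooth obstacles as well.

\section{Decomposition of the resolvent}\label{Decomposition}

In Sections \ref{Decomposition}--\ref{Capacity}, constants depend only on $n$ and $\kappa$.
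We put $\langle\lambda\rangle = 1+|\lambda|$ and $\hat f(\xi) = \int e^{-ix\cdot\xi}f(x)dx$, and we write $\alpha_n$ for the
area of $S^{n-1}$. The singular values of a compact operator $B$ are $s_1(B) \geq s_2(B) \geq \cdots$, and
$\V{B}_1 = \sum_j s_j(B)$. The sheet $\Lambda_0$ is identified with the upper half plane.

We recall the properties of the free resolvent $R_0(\lambda) = (-\triangle-\lambda^2)^{-1}$.
It continues holomorphically to $\Lambda$ as an operator $H^s_{\rm comp}(\R^n) \to H^{s+2}_{\rm loc}(\R^n)$,
and it is a two-sided inverse of $-\triangle-\lambda^2$ on compactly supported distributions.
Stone's formula and analytic continuation give
\begin{equation}
R_0(e^{i\pi}\lambda)f = R_0(\lambda)f - ic_n\lambda^{n-2}\,t_\lambda * f, \qquad
t_\lambda(x) = \int_{S^{n-1}}e^{i\lambda\omega\cdot x}d\omega,
\label{Stone}
\end{equation}
where $c_n = (2\pi)^{1-n}/2$.

Let $X$ be the Hilbert space of all $f \in H^{-1}(\R^n)$ supported in $K$, with the norm
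$$
\V{f}_X^2 = (2\pi)^{-n}\int_{\R^n}\frac{|\hat f(\xi)|^2}{1+|\xi|^2}d\xi.
$$
Define $\gamma : H^1_{\rm loc}(\R^n) \to X$ by $(\gamma v, f)_X = \langle v, f\rangle$ $(f \in X)$, where
$\langle v, f\rangle$ is the pairing which extends $\int v\bar f\,dx$. The set $\gamma(C_0^\infty(\R^n))$ is dense in $X$.
Since $X$ is the annihilator of $C_0^\infty(\Omega)$ in $H^{-1}(\R^n)$, we have
\begin{equation}
H^1_0(\Omega) = \{v \in H^1(\R^n) \,\vert\, \gamma v = 0\}.
\label{kernel of gamma}
\end{equation}
For $f \in X$, we put
$$
Q(\lambda)f = \gamma R_0(\lambda)f, \qquad T(\lambda)f = \gamma(t_\lambda * f), \qquad
E(\lambda)f(\omega) = \hat f(\lambda\omega) \quad (\omega \in S^{n-1}).
$$
The operator $E(\lambda) : X \to L^2(S^{n-1})$ is Hilbert--Schmidt (see the proof of Lemma \ref{upper estimates}), and
$T(\lambda) = E(\bar\lambda)^*E(\lambda)$. Thus $T$ is an entire family of trace class operators with
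$T(-\lambda) = T(\lambda)$ and $T(\lambda)^* = T(\bar\lambda)$. It is non-negative for real $\lambda$ and self-adjoint for
imaginary $\lambda$. From (\ref{Stone}) we obtain
\begin{align}
Q(-i\sigma) &= Q(i\sigma) + \epsilon_nc_n\sigma^{n-2}T(i\sigma)
&& (n \text{ odd},\ \sigma \geq 0),
\label{odd jump}\\
Q(e^{im\pi}\lambda) &= Q(\lambda) - imc_n\lambda^{n-2}T(\lambda)
&& (n \text{ even},\ m \in \Z),
\label{even jump}
\end{align}
where $\epsilon_n = (-1)^{(n+1)/2}$.

\begin{Lemma}\label{properties of Q}
(1) $Q(\lambda) - I$ is compact for all $\lambda \in \Lambda$.
\par\noindent
(2) In the upper half plane, $Q(\lambda)$ is invertible, $\V{Q(\lambda)^{-1}} \leq \langle\lambda\rangle^3/\im\lambda$,
and $Q(\lambda)^* = Q(-\bar\lambda)$.
\par\noindent
(3) $0 < Q(i\sigma) \leq I$ for $\sigma \geq 1$, and $Q(i\sigma) \geq I$ for $0 < \sigma \leq 1$.
\end{Lemma}
Proof: In the upper half plane we have
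$$
(Q(\lambda)f, f)_X = (2\pi)^{-n}\int_{\R^n}\frac{|\hat f(\xi)|^2}{|\xi|^2-\lambda^2}d\xi
$$
and
$$
\im\frac{\lambda}{|\xi|^2-\lambda^2} = \frac{(|\xi|^2+|\lambda|^2)\im\lambda}{\big||\xi|^2-\lambda^2\big|^2}
\geq \frac{\im\lambda}{\langle\lambda\rangle^2(1+|\xi|^2)}.
$$
These give (2), (3) and $Q(i) = I$. Since
$(1-\triangle)(R_0(\lambda)-R_0(i))f = (1+\lambda^2)R_0(\lambda)f$, the difference $R_0(\lambda)-R_0(i)$ maps $X$
continuously to $H^3_{\rm loc}(\R^n)$. Rellich's theorem yields (1).
\qed

For $\im\lambda > 0$ and $f \in L^2_{\rm comp}(\R^n)$, we have
\begin{equation}
R_K(\lambda)(f\vert_\Omega) = \big(R_0(\lambda)f - R_0(\lambda)Q(\lambda)^{-1}\gamma R_0(\lambda)f\big)\big\vert_\Omega.
\label{resolvent formula}
\end{equation}
Indeed, the function in parentheses belongs to $H^1(\R^n)$, is annihilated by $\gamma$, and solves the equation in
(\ref{Dirichlet}). By the analytic Fredholm theorem, $Q(\lambda)^{-1}$ is meromorphic on $\Lambda$ with poles of finite rank.
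Hence (\ref{resolvent formula}) provides the continuation of $R_K$.

By the factorization theorem of Gohberg and Sigal \cite{GS} (see also Appendix C of \cite{DZ}), near any
$\lambda_0 \in \Lambda$ we can write
\begin{equation}
Q(\lambda) = U_1(\lambda)\Big(\Pi_0+\sum_{j=1}^{p}(\lambda-\lambda_0)^{k_j}\Pi_j\Big)U_2(\lambda).
\label{factorization}
\end{equation}
Here $U_1$ and $U_2$ are holomorphic and invertible, $p = \dim\ker Q(\lambda_0)$, the $k_j$ are positive integers,
$\Pi_1, \ldots, \Pi_p$ are mutually disjoint projections of rank one, and $\Pi_0 = I-\sum_{j \geq 1}\Pi_j$.
We set $\nu(\lambda_0) = k_1+\cdots+k_p$. The following fact is proved in the Appendix.

\begin{Prop}\label{multiplicity}
If $\lambda_0 \neq 0$ and $Q(\lambda_0)$ is not invertible, then $\lambda_0$ is a resonance, and
$\mult(\lambda_0) \geq \nu(\lambda_0) \geq \dim\ker Q(\lambda_0)$.
\end{Prop}

For even $n$ and $m \in \Z\setminus\{0\}$, we introduce the meromorphic function
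$$
F_m(\lambda) = \det\big(Q(e^{im\pi}\lambda)Q(\lambda)^{-1}\big)
= \det\big(I-imc_n\lambda^{n-2}T(\lambda)Q(\lambda)^{-1}\big).
$$
It corresponds to the function $\det(mS(\lambda)-(m-1)I)$ of \cite{CH} and \cite{Ch1}, where $S(\lambda)$ is the scattering matrix.
For smooth obstacles, the observations behind the next lemma appear in those papers.

\begin{Lemma}\label{properties of F}
(1) $F_m$ is holomorphic in $\Lambda_0$. Its order of vanishing at $\lambda \in \Lambda_0$ is $\nu(e^{im\pi}\lambda)$.
\par\noindent
(2) $|F_m(\lambda)| \geq 1$ if $\arg\lambda = 0$ or $\arg\lambda = \pi$.
\par\noindent
(3) For $\sigma \geq 1$, $|F_m(i\sigma)| \geq \prod_j\max\{1, c_ns_j(T(i\sigma))\}$.
\end{Lemma}
Proof: Write (\ref{factorization}) on the sheet $\Lambda_m$ as $U_1ZU_2$. Then
$Q(e^{im\pi}\lambda)Q(\lambda)^{-1}$ is the product of $U_1ZU_1^{-1}$ and $U_1U_2Q(\lambda)^{-1}$.
The second factor is invertible and differs from $I$ by a trace class operator, and the first has determinant $\det Z$.
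This proves (1).

For (2), by continuity we may assume that $Q = Q(\lambda)$ is invertible. Put $B = c_n|\lambda|^{n-2}T(\lambda) \geq 0$.
By Lemma \ref{properties of Q} (2) and (\ref{even jump}), $Q-Q^* = i\epsilon B$, with $\epsilon = 1$ for
$\arg\lambda = 0$ and $\epsilon = -1$ for $\arg\lambda = \pi$. It follows that
$S = I-i\epsilon B^{1/2}Q^{-1}B^{1/2}$ satisfies $S^*S = I$, and $F_m(\lambda) = \det(I+\epsilon m(S-I))$.
For each eigenvalue $e^{i\theta}$ of $S$ and the integer $k = \epsilon m$,
$$
|1+k(e^{i\theta}-1)|^2 = 1+2k(k-1)(1-\cos\theta) \geq 1,
$$
which gives (2).

Let $\tau_j \in \R$ be the eigenvalues of $Q(i\sigma)^{-1/2}T(i\sigma)Q(i\sigma)^{-1/2}$, ordered by decreasing modulus.
Since $0 < Q(i\sigma) \leq I$, we have $|\tau_j| \geq s_j(T(i\sigma))$. Since $(i\sigma)^{n-2}$ is real,
$|F_m(i\sigma)|^2 = \prod_j(1+m^2c_n^2\sigma^{2n-4}\tau_j^2)$, and (3) follows.
\qed

\section{Estimates of singular values}\label{Estimates}

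We begin with upper estimates of a standard type (cf.\ Section 3.4 of \cite{DZ}).

\begin{Lemma}\label{upper estimates}
For $\lambda \in \C$, we have $\V{T(\lambda)} \leq C\langle\lambda\rangle^2e^{2|\im\lambda|}$ and
\begin{equation}
\sum_{j > 2J^{n-1}}s_j(T(\lambda)) \leq Ce^{-J/2} \qquad (J \in \Z,\ J \geq 8\langle\lambda\rangle).
\label{tail}
\end{equation}
For each fixed integer $J \geq 1$, the left side of (\ref{tail}) is $O(|\lambda|^J)$ as $\lambda \to 0$.
\end{Lemma}
Proof: Fix $\chi \in C_0^\infty(\{|x| < 1\})$ equal to $1$ near $\{|x| \leq 1/2\}$. Then $E(\lambda)f(\omega)$ is the value of the
distribution $f$ at $\chi(x)e^{-i\lambda\omega\cdot x}$. The $H^1$ norm of this test function, and hence
the Hilbert--Schmidt norm of $E(\lambda)$, is at most $C\langle\lambda\rangle e^{|\im\lambda|}$.

Expand the exponential in its Taylor series. The terms of degree less than $J$ give an operator whose range consists of
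polynomials of degree less than $J$ on $S^{n-1}$. Its rank is at most $2J^{n-1}$, because $\omega_n^2$ can be eliminated.
The Hilbert--Schmidt norm of the remainder is at most
$$
C\sum_{l \geq J}(1+l)\frac{|\lambda|^l}{l!}.
$$
This is $O(|\lambda|^J)$ as $\lambda \to 0$. If $J \geq 8\langle\lambda\rangle$, it is at most $CJe^{-J}$, since
$|\lambda|^l/l! \leq (e/8)^l \leq e^{-l}$ for $l \geq J$. In that case the Hilbert--Schmidt norm of $E(\bar\lambda)^*$ is at most
$CJe^{J/8}$. Multiplication by $E(\bar\lambda)^*$ gives all the assertions.
\qed

For lower estimates, we restrict $T(\lambda)$ to densities with respect to the equilibrium measure. Let $G > 0$ be the
convolution kernel of $(1-\triangle)^{-1}$. A compact set of positive capacity carries a probability measure $\mu$ with
$G*\mu \leq 1/\capa(K)$ on $\operatorname{supp}\mu$ (see Section 2.2 of \cite{AH}). Put $\iota h = h\mu$. Schur's test and (I.2) give
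\begin{equation}
\V{\iota h}_X^2 = \iint G(x-y)h(y)\overline{h(x)}\,d\mu(y)d\mu(x) \leq \kappa^{-1}\V{h}_{L^2(\mu)}^2.
\label{embedding}
\end{equation}
The operator $T_\mu(\lambda) = \iota^*T(\lambda)\iota$ on $L^2(\mu)$ has the integral kernel $t_\lambda(x-y)$, and
$E(\lambda)\iota$ has the kernel $e^{-i\lambda\omega\cdot y}$. Hence, by (\ref{embedding}) and (I.1),
\begin{equation}
s_j(T_\mu(\lambda)) \leq \kappa^{-1}s_j(T(\lambda)), \qquad \V{T_\mu(\lambda)}_1 \leq \alpha_ne^{|\im\lambda|}.
\label{bounds for T_mu}
\end{equation}

For a positive integer $L$, we put $N = \lceil (L+1)^{n-1}/2\rceil$. We also put $b = 4\sqrt{n-1}$.

\begin{Prop}\label{real frequencies}
There exists $C_1 > 0$ with the following property. For every integer $L \geq 1$, there is
$\lambda_0 \in [bL, 2bL]$ such that $s_N(T_\mu(\lambda_0)) \geq e^{-C_1L}$.
\end{Prop}

The proof is postponed to Section \ref{Capacity}. Here we convert these exponentially small lower bounds into exponentially
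large ones.

\begin{Prop}\label{imaginary frequencies}
There exist constants $a > 0$, $A \geq 1$ and $L_0$ with the following property. For every integer $L \geq L_0$, there is
$\sigma \in [L, AL]$ such that $T_\mu(i\sigma)$ has at least $aL^{n-1}$ singular values larger than $e^L$.
\end{Prop}
Proof: Let $e_N$ denote the $N$-th elementary symmetric function, and let
$\Phi(\lambda) = \operatorname{tr}\bigwedge^NT_\mu(\lambda)$ be its value at the eigenvalues of $T_\mu(\lambda)$.
The function $\Phi$ is entire and even, and $\Phi(\bar\lambda) = \overline{\Phi(\lambda)}$. Writing
$s_j = s_j(T_\mu(\lambda))$ and using (\ref{bounds for T_mu}), we get, for $L \geq \alpha_n$,
\begin{equation}
|\Phi(\lambda)| \leq e_N(s_1, s_2, \ldots) \leq \frac{\V{T_\mu(\lambda)}_1^N}{N!}
\leq e^{\alpha_n+N|\im\lambda|} \leq e^{N(L+|\im\lambda|)}.
\label{type of Phi}
\end{equation}

Let $L \geq 16$ and $J = \lfloor L/8\rfloor$, so that $J \geq L/16$ and $2J^{n-1} \leq N/2$. By Lemma \ref{upper estimates},
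$\sum_{j > N/2}s_j = O(|\lambda|^J)$ as $\lambda \to 0$. Each term of $e_N(s_1, s_2, \ldots)$ contains at least $N/2$
factors $s_j$ with $j > N/2$. Therefore $\Phi$ vanishes at $0$ to order at least $JN/2 \geq LN/32$.
On the other hand, $T_\mu(\lambda_0) \geq 0$, so Proposition \ref{real frequencies} gives
$\Phi(\lambda_0) \geq e^{-C_1LN}$. Put $A_1 = 2be^{32(C_1+4)}$. By the Schwarz lemma, there is $\lambda_1$ with
$|\lambda_1| = A_1L$ and
\begin{equation}
|\Phi(\lambda_1)| \geq \Big(\frac{A_1}{2b}\Big)^{LN/32}\Phi(\lambda_0) \geq e^{4LN}.
\label{large value}
\end{equation}
By the symmetries of $\Phi$, we may take $\lambda_1$ in the closed first quadrant.

Put $A = 2A_1^2$. We claim that
\begin{equation}
|\Phi(i\sigma)| > e^{2LN} \quad\text{for some } \sigma \in [0, AL].
\label{large on the axis}
\end{equation}
Suppose not, and consider the quarter disc of radius $AL$ in the first quadrant. By (\ref{type of Phi}), we then have
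$\log|\Phi| \leq 2LN$ on both straight sides, and $\log|\Phi| \leq 2LN+ALN$ on the arc. With $w = (\lambda/(AL))^2$,
the harmonic measure of the arc at $\lambda$ is $\frac{2}{\pi}\arg\frac{1+w}{1-w} \leq 2|w|$. Hence
$$
\log|\Phi(\lambda_1)| \leq 2LN+2(A_1/A)^2ALN = 3LN,
$$
contrary to (\ref{large value}). This proves (\ref{large on the axis}), and (\ref{type of Phi}) shows that $\sigma \geq L$.

Now let $s_j = s_j(T_\mu(i\sigma))$, and let $p$ be the number of $j$ with $s_j > e^L$. We have
$$
e^{LN} < e^{-LN}|\Phi(i\sigma)| \leq e_N(e^{-L}s_1, e^{-L}s_2, \ldots) \leq \prod_j(1+e^{-L}s_j).
$$
By (\ref{bounds for T_mu}), each of the first $p$ factors is at most $1+e^{AL} \leq e^{2AL}$.
By (\ref{tail}) with $J = \lceil 8(1+AL)\rceil$, we have $\sum_{j > p}e^{-L}s_j \leq 2J^{n-1}+C \leq C_2N$.
Thus $LN \leq 2ALp+C_2N$. For $L \geq 2C_2$, this gives $p \geq N/(4A) \geq L^{n-1}/(8A)$.
\qed

\section{Proofs of the main theorems}\label{Proofs}

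\noindent
Proof of Theorem \ref{odd theorem}: Let $L$ be large, and take $\sigma \in [L, AL]$ from
Proposition \ref{imaginary frequencies}. Divide $K$ into disjoint Borel sets $K_1, \ldots, K_M$ of diameter at most $1/(2A)$.
Empty sets are allowed, so that $M$ depends only on $n$ and $A$. Then
$$
T_\mu(i\sigma) = \sum_{j, k = 1}^MT^{jk}, \qquad T^{jk} = 1_{K_j}T_\mu(i\sigma)1_{K_k}.
$$
Since $|t_{i\sigma}(x-y)| \leq \alpha_ne^{\sigma|x-y|}$, the diagonal parts satisfy
\begin{equation}
\V{T^{jj}} \leq \alpha_ne^{L/2}.
\label{diagonal parts}
\end{equation}

Choose a pair $(j, k)$ for which the number $p$ of singular values of $T^{jk}$ exceeding $M^{-2}e^L$ is largest.
Then $T_\mu(i\sigma)$ is the sum of an operator of rank at most $M^2p$ and an operator of norm at most $e^L$.
Proposition \ref{imaginary frequencies} therefore gives
\begin{equation}
p \geq aM^{-2}L^{n-1}.
\label{size of p}
\end{equation}
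For large $L$, (\ref{diagonal parts}) shows that $j \neq k$.

Take orthonormal systems $f_1, \ldots, f_p$ in $L^2(K_j, \mu)$ and $g_1, \ldots, g_p$ in $L^2(K_k, \mu)$ with
$T^{jk}g_l = s_lf_l$ and $s_l > M^{-2}e^L$. Let $h = \sum_lz_l(f_l-\epsilon_ng_l)$ with $z_l \in \C$. Then
$\V{h}^2 = 2\sum_l|z_l|^2$, and the off-diagonal parts contribute $-2\sum_ls_l|z_l|^2$ to
$\epsilon_n(T_\mu(i\sigma)h, h)$. From (\ref{odd jump}), Lemma \ref{properties of Q} (3), (\ref{embedding}) and
(\ref{diagonal parts}), we obtain
$$
(Q(-i\sigma)\iota h, \iota h)_X \leq
\Big(\kappa^{-1}-c_n\sigma^{n-2}\big(M^{-2}e^L-\alpha_ne^{L/2}\big)\Big)\V{h}^2.
$$
For large $L$ the right side is negative unless $h = 0$. Thus $Q(-i\sigma)$ is negative definite on a subspace of $X$ of dimension $p$.

For $0 \leq s \leq \sigma$, the operator $Q(-is)$ is self-adjoint, depends continuously on $s$, and differs from $I$ by a
compact operator. Its lowest $p$ min-max values are continuous in $s$. They are at least $1$ at $s = 0$ by
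Lemma \ref{properties of Q} (3), and they are negative at $s = \sigma$. Hence each of them vanishes somewhere in $(0, \sigma)$.
Min-max values below $1$ are eigenvalues repeated according to multiplicity, so
$$
\sum_{0 < s < \sigma}\dim\ker Q(-is) \geq p.
$$
Taking $L = \lfloor r/A\rfloor$, we obtain the theorem from (\ref{size of p}) and Proposition \ref{multiplicity}.
\qed

\noindent
Proof of Theorem \ref{even theorem}: We first estimate $F_m$ from above in $\Lambda_0$. Put
$$
\Theta = |m|c_n|\lambda|^{n-2}\V{Q(\lambda)^{-1}}, \qquad
\ell = 1+\log|m|+\log\langle\lambda\rangle+\log^+(1/\im\lambda).
$$
By Lemma \ref{properties of Q} (2), $\log^+\Theta \leq C\ell$. Lemma \ref{upper estimates} with
$J = \lceil 8\langle\lambda\rangle+2\log^+\Theta\rceil$ gives
\begin{align}
\log|F_m(\lambda)| &\leq \sum_j\log\big(1+\Theta s_j(T(\lambda))\big)
\leq 2J^{n-1}\log\big(1+\Theta\V{T(\lambda)}\big)+C\Theta e^{-J/2}
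\nonumber\\
&\leq C(|\lambda|+\ell)^{n-1}(\im\lambda+\ell).
\label{upper bound of F}
\end{align}
Next, Lemma \ref{properties of F} (3), (\ref{bounds for T_mu}) and Proposition \ref{imaginary frequencies} show that for
every large integer $L$ there is $\sigma \in [L, AL]$ with
\begin{equation}
\log|F_m(i\sigma)| \geq aL^{n-1}\big(L+\log(c_n\kappa)\big) \geq \frac{a}{2}L^n.
\label{lower bound of F}
\end{equation}
Both estimates are uniform in $K$ and $m$.

Suppose that the theorem is false. Then for each $j \geq 1$ there are a set satisfying (I.1) and (I.2), an integer
$m_j \neq 0$ and a number $r_j \geq j(1+\log|m_j|)$ for which the left side of (\ref{weighted count}) is less than $r_j^{n+1}/j$.
With the determinant belonging to this set, put
$$
f_j(z) = F_{m_j}(r_jz), \qquad v_j = r_j^{-n}\log|f_j|, \qquad D = \{z \in \C \,\vert\, |z| < 1,\ \im z > 0\}.
$$
We check assumptions (F.1)--(F.3) of Section \ref{Zeros}. Assumption (F.1) is Lemma \ref{properties of F} (2).
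For $\lambda = r_jz$ with $z \in D$, we have $\ell/r_j \leq \delta_j(1+\log(1/\im z))$, where $\delta_j \to 0$.
Hence (\ref{upper bound of F}) gives (F.2). Finally, (\ref{lower bound of F}) with $L = \lceil tr_j\rceil$ gives (F.3) with
$A_0 = 2A$ and $c_0 = a/2$.

By Lemma \ref{properties of F} (1) and Proposition \ref{multiplicity}, a zero $\zeta \in D$ of $f_j$ yields the resonance
$e^{im_j\pi}r_j\zeta \in \Lambda_{m_j}$, of at least the same multiplicity. Therefore the zeros of $f_j$ in $D$ satisfy
$r_j^{-n}\sum_\zeta\im\zeta \leq 1/j$. This contradicts Proposition \ref{zeros}.
\qed

\section{The role of the capacity at real frequencies}\label{Capacity}

This section proves Proposition \ref{real frequencies}. We look for about $L^{n-1}$ plane waves of a common frequency
which are quantitatively independent in $L^2(\mu)$. They are obtained by deforming the exponentials in $n-1$ variables.
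We put
$$
d = n-1, \qquad x = (x', x_n) \in \R^d\times\R, \qquad \Gamma = \{0, 1, \ldots, L\}^d, \qquad N_0 = (L+1)^d,
$$
so that $N = \lceil N_0/2\rceil$. The first step is a choice of coordinates.

\begin{Lemma}\label{coordinates}
There is a constant $B_0$ such that, after a rotation of the coordinates and for some $\rho \in [1, 2]$,
$$
\sum_{k \in \Z^d\setminus\{0\}}\frac{|\hat\mu(\rho k, 0)|^2}{|k|} \leq B_0^2.
$$
\end{Lemma}
Proof: The average of $|\hat\mu(\rho U(k, 0))|^2$ over $U \in SO(n)$ and $\rho \in [1, 2]$ is at most
$C|k|^{-n}\int_{|k| \leq |\xi| \leq 2|k|}|\hat\mu(\xi)|^2d\xi$. For $|\xi| \geq 1$, the sum of $|k|^{-n-1}$ over the points
$k \in \Z^{n-1}$ with $|\xi|/2 \leq |k| \leq |\xi|$ is at most $C|\xi|^{-2}$. Hence the average of the series is at most
$C\V{\mu}_X^2$, and $\V{\mu}_X^2 \leq \kappa^{-1}$ by (\ref{embedding}).
\qed

We fix these coordinates and this $\rho$. The next lemma adapts a classical principle of potential theory:
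a truncated potential has controlled energy, so the set where the potential is large has small capacity.

\begin{Lemma}\label{polynomials}
There is a constant $C$ such that every $P(\theta) = \sum_{k \in \Gamma}z_ke^{ik\cdot\theta}$ satisfies
$$
\int|P(\rho x')|^2d\mu(x) \geq e^{-CL}\sum_{k \in \Gamma}|z_k|^2.
$$
\end{Lemma}
Proof: We may assume that $\max|P| = 1$ on the torus $(\R/2\pi\Z)^d$. Then $\sum|z_k|^2 \leq 1 \leq \sum|z_k|$.
For a number $t > 0$ to be chosen, consider the continuous non-negative function
$$
\varphi = \min\{-\log|P|,\ tL\}
$$
on the torus, and let $\sum_{k \in \Z^d}\varphi_ke^{ik\cdot\theta}$ be its Fourier series. Mahler's inequality \cite{Mahler}
states that $\sum|z_k| \leq 2^{dL}\exp\big((2\pi)^{-d}\int\log|P|\,d\theta\big)$. Hence
\begin{equation}
\varphi_0 \leq dL.
\label{mean of varphi}
\end{equation}

Fix $\theta_2, \ldots, \theta_d$. Then $P(\theta) = q(e^{i\theta_1})$, where $q$ is a polynomial of degree at most $L$ with
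$|q| \leq 1$ in the unit disc. The function $\psi = \min\{-\log|q|, tL\}$ is a Lipschitz extension of
$\varphi(\cdot, \theta_2, \ldots, \theta_d)$ to the disc. Unless $q$ is constant, it takes each value at most $L$ times. Therefore, with $dS$ the area element of $\C$,
$$
\int_{|z| < 1}|\nabla\psi|^2dS = \int_{|z| < 1,\ |q| > e^{-tL}}\frac{|q'|^2}{|q|^2}dS
\leq L\int_{e^{-tL} < |w| \leq 1}\frac{dS}{|w|^2} = 2\pi tL^2.
$$
The harmonic extension of a function $\sum_ly_le^{il\theta_1}$ has Dirichlet integral $2\pi\sum_l|l||y_l|^2$, and it
minimizes this integral among all extensions. Averaging over $\theta_2, \ldots, \theta_d$, we get
$\sum_k|k_1||\varphi_k|^2 \leq tL^2$. The same holds for the other variables, so
\begin{equation}
\sum_{k \in \Z^d}|k||\varphi_k|^2 \leq dtL^2.
\label{energy of varphi}
\end{equation}

From (\ref{mean of varphi}), (\ref{energy of varphi}), Lemma \ref{coordinates} and the Schwarz inequality,
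$$
\int\varphi(\rho x')d\mu(x) = \sum_{k \in \Z^d}\varphi_k\overline{\hat\mu(\rho k, 0)} \leq \big(d+B_0\sqrt{dt}\,\big)L.
$$
The equality holds because the series converges absolutely and the Fej\'er means of $\varphi$ converge uniformly.
Choose $t$ so that $d+B_0\sqrt{dt} \leq t/2$. Then the set where $|P(\rho x')| \leq e^{-tL}$ has $\mu$-measure at most $1/2$.
Hence $\int|P(\rho x')|^2d\mu \geq e^{-2tL}/2$.
\qed

\begin{Lemma}\label{Gram}
There is a constant $C$ such that for every $L \geq 1$ one can find $\lambda_0 \in [bL, 2bL]$ and
$\omega_k \in S^{n-1}$ $(k \in \Gamma)$ for which the Gram determinant of the functions
$e^{i\lambda_0\omega_k\cdot x}$ in $L^2(\mu)$ is at least $e^{-CLN_0}$.
\end{Lemma}
Proof: For $k \in \Gamma$, we have $\rho|k| \leq 2\sqrt{d}L = bL/2$. Thus
$$
\beta_k(s) = \frac{bL}{s}\Bigg(\sqrt{1-\frac{s^2\rho^2|k|^2}{b^2L^2}}-1\Bigg)
$$
is holomorphic in $|s| < 2$, $\beta_k(0) = 0$, and $|\beta_k(s)| \leq bL/4$ for $|s| \leq 1$. Put
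$$
\Psi(s) = \det\Big(\int e^{i\rho(l-k)\cdot x'+i(\beta_l(s)-\beta_k(s))x_n}d\mu(x)\Big)_{k, l \in \Gamma}.
$$
For $|s| \leq 1$ the entries have modulus at most $e^{bL/4}$, so that
$|\Psi(s)| \leq (N_0e^{bL/4})^{N_0} \leq e^{CLN_0}$. Lemma \ref{polynomials} gives $\Psi(0) \geq e^{-CLN_0}$.

Apply the two constants theorem in the unit disc slit along $[1/2, 1)$. The harmonic measure of the slit at $0$ is an
absolute constant $\eta > 0$, and we obtain
$$
-CLN_0 \leq \eta\max_{1/2 \leq s \leq 1}\log|\Psi(s)|+(1-\eta)CLN_0.
$$
So $|\Psi(s)| \geq e^{-2CLN_0/\eta}$ for some $s \in [1/2, 1]$. Put $\lambda_0 = bL/s$ and
$\omega_k = \lambda_0^{-1}(\rho k, \lambda_0+\beta_k(s))$. Then $\omega_k$ is a real unit vector, and $\Psi(s)$ is the Gram
determinant of the functions $e^{i\lambda_0\omega_k\cdot x}$.
\qed

\noindent
Proof of Proposition \ref{real frequencies}: Define $W : \C^\Gamma \to L^2(\mu)$ by
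$Wz = \sum_kz_ke^{i\lambda_0\omega_k\cdot x}$, with $\lambda_0$ and $\omega_k$ as in Lemma \ref{Gram}.
Since $\V{W}^2 \leq N_0$, we have
$$
e^{-CLN_0} \leq \det(W^*W) \leq N_0^{N_0}s_N(W)^{2(N_0-N+1)}.
$$
Here $2(N_0-N+1) \geq N_0$ and $\log N_0 \leq dL$. Hence $s_N(W) \geq e^{-C_3L}$ for a constant $C_3 > 0$.

Put $\varepsilon = e^{-C_3L}/(2\lambda_0\sqrt{N_0})$. Let $g_k$ be the characteristic function of
$\{\omega \in S^{n-1} \,\vert\, |\omega-\omega_k| < \varepsilon\}$ divided by the area of this set, and define
$Y : \C^\Gamma \to L^2(S^{n-1})$ by $Yz = \sum_kz_kg_k$. Since
$(E(\lambda_0)\iota)^*g(x) = \int e^{i\lambda_0\omega\cdot x}g(\omega)d\omega$, we have
$$
\V{(E(\lambda_0)\iota)^*Y-W} \leq \sqrt{N_0}\lambda_0\varepsilon = \frac{1}{2}e^{-C_3L}, \qquad
\V{Y} \leq C\sqrt{N_0}\,\varepsilon^{-d/2} \leq e^{C_4L}.
$$
It follows that $s_N(E(\lambda_0)\iota) \geq e^{-(C_3+C_4)L}/2$. The square of the left side is $s_N(T_\mu(\lambda_0))$.
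\qed

\section{Zeros of some holomorphic functions}\label{Zeros}

Let $n \geq 2$ be even. We write $z = x+iy$ and put
$$
D = \{z \in \C \,\vert\, |z| < 1,\ y > 0\}, \qquad \Sigma = (-1, 1)\setminus\{0\}.
$$
Let $r_j > 0$, let $f_j$ be holomorphic in $D$ and meromorphic in a neighborhood of $D\cup\Sigma$, and put
$v_j = r_j^{-n}\log|f_j|$. We assume:
\begin{enumerate}
\item[(F.1)] $|f_j| \geq 1$ on $\Sigma$, the value $\infty$ being allowed.
\item[(F.2)] $\sup_j\int_D\max\{v_j, 0\}\,dxdy < \infty$, and there is $C_0 > 0$ such that
$v_j(z) \leq C_0|z|^{n-1}y+o(1)$ as $j \to \infty$, locally uniformly in $D$.
\item[(F.3)] There are $c_0 > 0$ and $A_0 \geq 1$ such that, for each $t \in (0, 1/A_0)$,
$\max_{t \leq s \leq A_0t}v_j(is) \geq c_0t^n$ for all large $j$.
\end{enumerate}

\begin{Prop}\label{zeros}
Under (F.1)--(F.3), we have $\liminf_{j \to \infty}r_j^{-n}\sum_\zeta\im\zeta > 0$, where $\zeta$ runs over the zeros of $f_j$
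in $D$, repeated according to multiplicity.
\end{Prop}
Proof: Suppose that $\eta_j = r_j^{-n}\sum_\zeta\im\zeta$ tends to $0$ along a subsequence, and restrict to it.
Constants in this proof are independent of $j$.

Step 1: We construct a harmonic limit. Put
$$
b_j(z) = r_j^{-n}\sum_\zeta\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|, \qquad h_j = v_j+b_j.
$$
Each term of the sum lies between $0$ and $2\im\zeta/|z-\zeta|$, so $\int_Db_j\,dxdy \leq C\eta_j \to 0$.
The zeros of $f_j$ do not accumulate in $D\cup\Sigma$, and $h_j$ is harmonic in $D$. By (F.2), the positive parts of the $h_j$
are bounded in $L^1(D)$, and so the $h_j$ are locally uniformly bounded above. Since $h_j \geq v_j$, (F.3) prevents them from tending to
$-\infty$. By Harnack's theorem, a subsequence converges locally uniformly to a harmonic function $h$. Then
$v_j \to h$ in $L^1_{\rm loc}(D)$, and (F.2) and (F.3) give
\begin{align}
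h(z) &\leq C_0|z|^{n-1}y && (z \in D),
\label{h from above}\\
\max_{t \leq s \leq A_0t}h(is) &\geq c_0t^n && (0 < t < 1/A_0).
\label{h from below}
\end{align}

Step 2: We show that $h$ has zero boundary values on $\Sigma$. Fix a compact interval $\Sigma_0 \subset \Sigma$.
Choose $y_0 > 0$ so small that the open disc of radius $y$ about $x+iy$ lies in $D$ whenever $x \in \Sigma_0$ and
$0 < y \leq y_0$. By the mean value property, $h_j \leq Cy^{-2}$ in the concentric disc of radius $3y/4$.
Harnack's inequality for $Cy^{-2}-h_j$ in that disc gives
$$
-h_j(x+iy/2) \leq 5\big(Cy^{-2}-h_j(x+iy)\big).
$$
The $h_j$ are uniformly bounded for $x \in \Sigma_0$, $y_0/2 \leq y \leq y_0$. Iterating the last inequality and using $5 < 2^3$,
we obtain
$$
|h_j(x+iy)| \leq Cy^{-3} \qquad (x \in \Sigma_0,\ 0 < y \leq y_0).
$$

Let $\varphi \geq 0$ be a smooth function supported in $\Sigma_0$, and put $g_j(y) = \int h_j(x+iy)\varphi(x)dx$.
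Since $h_j$ is harmonic,
$$
g_j^{(6)}(y) = -\int h_j(x+iy)\varphi^{(6)}(x)dx = O(y^{-3})
$$
uniformly in $j$. The derivatives of $g_j$ at $y_0$ are bounded uniformly in $j$, so five integrations show that
$|g_j'| \leq C$ on $(0, y_0]$. For fixed $j$, (F.1) and $b_j \geq 0$ give $\liminf_{y \to 0}g_j(y) \geq 0$.
Hence $g_j(y) \geq -Cy$. Letting $j \to \infty$ and using (\ref{h from above}), we find
$$
\int|h(x+iy)|\varphi(x)dx \leq Cy \qquad (0 < y \leq y_0).
$$
Thus $h(\cdot+iy) \to 0$ in $L^1_{\rm loc}(\Sigma)$. By the reflection principle, the extension of $h$ which is odd in $y$ is
harmonic in $0 < |z| < 1$.

Step 3: We examine $h$ at the origin. By Step 2,
$$
h(se^{i\theta}) = \sum_{k \in \Z\setminus\{0\}}a_ks^k\sin k\theta \qquad (0 < s < 1).
$$
The function $C_0y-h$ is non-negative in $D$, and $|\sin k\theta| \leq k\sin\theta$ for $k \geq 1$ and $0 < \theta < \pi$.
Hence its $k$-th sine coefficient on the semicircle $|z| = s$ is bounded in modulus by $k$ times the first one, which is $O(s^{-1})$.
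This shows that $a_k = 0$ for $k \leq -2$.

By (\ref{h from below}), $h$ is not identically zero. Let $k$ be the smallest index with $a_k \neq 0$.
If $k < n$, then (\ref{h from above}) forces $a_k\sin k\theta \leq 0$ on $(0, \pi)$. This is possible only for $k = \pm1$,
and then $h(is) < 0$ for all small $s$, contrary to (\ref{h from below}). Hence $k \geq n$. Since $n$ is even,
$\sin(n\pi/2) = 0$, and so $h(is) = O(s^{n+1})$. This again contradicts (\ref{h from below}).
\qed

\appendix
\section{The multiplicity of the resonances}

We prove Proposition \ref{multiplicity}. Since $\lambda_0 \neq 0$, we can use $z = \lambda^2-\lambda_0^2$ as a local
coordinate. Let ${\cal V}$ be the sum of the ranges of the singular Laurent coefficients of $R_K$ at $\lambda_0$.
This space does not depend on the local coordinate, and $\dim{\cal V} = \mult(\lambda_0)$.
Let ${\cal P}$ be the space of the principal parts at $z = 0$ of the functions $Q^{-1}g$, where $g$ runs over the germs of
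$X$-valued holomorphic functions. By (\ref{factorization}), $\dim{\cal P} = \nu(\lambda_0) \geq \dim\ker Q(\lambda_0)$.
It is therefore enough to construct a linear injection ${\cal P} \to {\cal V}$.

The principal part of $Q^{-1}g$ depends continuously on finitely many Taylor coefficients of $g$.
Since ${\cal P}$ has finite dimension and $\gamma(C_0^\infty(\R^n))$ is dense in $X$, every element of ${\cal P}$ arises from some
$g = \gamma\varphi$, where $\varphi$ is a polynomial in $z$ with coefficients in $C_0^\infty(\R^n)$. Put
$$
u = R_0(\lambda)Q(\lambda)^{-1}\gamma\varphi,
$$
and let $\sum_{l \geq 1}u_lz^{-l}$, with $u_l \in H^1_{\rm loc}(\R^n)$, be the principal part of $u$.
It depends only on the given element of ${\cal P}$, and it does so linearly. For $f = (-\triangle-\lambda^2)\varphi$, we have
$R_0(\lambda)f = \varphi$, so (\ref{resolvent formula}) reads
$$
R_K(\lambda)(f\vert_\Omega) = (\varphi-u)\vert_\Omega.
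$$
Hence $u_1\vert_\Omega \in {\cal V}$, which defines a linear map ${\cal P} \to {\cal V}$.

Suppose that $u_1\vert_\Omega = 0$. In $\Omega$ we have $(-\triangle-\lambda_0^2-z)u = 0$, and so
$u_{l+1} = (-\triangle-\lambda_0^2)u_l$ there. Thus all the $u_l$ vanish in $\Omega$. In particular, they belong to $H^1(\R^n)$.
Moreover, $\gamma u = \gamma\varphi$ is holomorphic, so $\gamma u_l = 0$. By (\ref{kernel of gamma}),
$u_l \in H^1_0(\Omega)$, and hence $u_l$ also vanishes almost everywhere on $K$. Therefore $u$ is holomorphic, and so is
$Q(\lambda)^{-1}\gamma\varphi = (-\triangle-\lambda^2)u$. The given element of ${\cal P}$ is zero, and the map is injective.
\qed

\end{document}
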